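# Online metric matching with sublogarithmic recourse via self-generated predictions

Claude

*Autonomous unpublished manuscript*

## Abstract

In online metric matching, requests arrive one at a time and must be matched to $n$ servers in a metric space. If decisions are final, no algorithm is $o(\log n)$-competitive. If they may be revised, the best known algorithm for general metrics is $O(\log n)$-competitive and reassigns each request $O(\log n)$ times.

We give a randomized algorithm that improves both bounds exponentially, to $O(\log\log n)$. More generally, we show that the optimal competitive ratio with $\rho$ reassignments per request is $\Theta(\log\log n/\log\rho)$ whenever $(\log\log n)^2\le\rho\le\log n$. Finally, a constant number of reassignments *on average* suffices for a ratio of $o(\log\log n)$, which is impossible if the constant must hold for every request. Our algorithms follow action predictions that they generate themselves.

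## 1 Introduction

Online metric matching, introduced by Kalyanasundaram and Pruhs (1993) and Khuller et al. (1994), is a basic model of assigning customers to resources as they appear. We are given a multiset $S$ of $n$ *servers* in a metric space. At each time $t=1,2,\dots$, up to $n$, a *request* $r_t$ arrives at some point of the space and has to be matched to a server of its own. The objective is to minimize the total distance between matched pairs.

Irrevocable decisions are expensive in this problem. The optimal deterministic competitive ratio is $2n-1$. For randomized algorithms, the known bounds are $\Omega(\log n)$ (Meyerson et al., 2006) and $O(\log^2 n)$ (Bansal et al., 2014).

In this paper, we study how quickly the competitive ratio drops when a few decisions may be revised.

**Recourse.** After each arrival, the algorithm may *reassign* earlier requests to other servers. It has *per-request recourse* $\rho$ if it never reassigns any request more than $\rho$ times. It has *amortized recourse* $\rho$ if, for every $t$, the expected number of reassignments up to time $t$ is at most $\rho t$.

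Gupta et al. (2020) gave a deterministic $O(\log n)$-competitive algorithm with per-request recourse $O(\log n)$. They also obtained a ratio of about $n^{\varepsilon}$ with constant recourse. To our knowledge, nothing better was known for general metrics, even with randomization. In particular, it was open whether sublogarithmic recourse can break the $\Omega(\log n)$ barrier, and what the right trade-off between ratio and recourse is.

**Self-Generated Predictions.** Our starting point is the setup of *action predictions* of Antoniadis et al. (2023). For matching, such a prediction is the set of servers used by a good offline solution. An algorithm can act as if it occupied the predicted set, at a price equal to the distance between that set and its own.

We have no predictor, so we build one. While the optimal cost stays within a constant factor, our predictor changes its prediction only polylogarithmically many times. Requests that arrive between two changes need no recourse until the next change. This shrinks the number of relevant time steps from $n$ to $\operatorname{polylog} n$, and it is the source of the exponential gain.

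### 1.1 Our results

Our upper bounds hold on every metric space against an oblivious adversary. Logarithms are binary, and $n$ is sufficiently large.

**Theorem 1.** *For every integer $c\ge1$, there are randomized algorithms for online metric matching with*

*(a) competitive ratio $O(c)$ and per-request recourse $O(c\,(\log n)^{7/c})$;*

*(b) competitive ratio $O(c\,(\log n)^{7/c})$ and per-request recourse $c+1$.*

For $c=\lceil\log\log n\rceil$, both the ratio and the recourse are $O(\log\log n)$. For any fixed $\varepsilon>0$, either quantity can be made constant while the other is $O(\log^\varepsilon n)$. We do not optimize the exponent $7$. The next theorem shows that part (a) has the right form.

**Theorem 2.** *If a randomized algorithm is $c$-competitive and has per-request recourse $\rho$, then $(\rho+2)^{4c}\ge\lfloor\log n\rfloor/4$. This holds already on a uniform metric.*

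**Corollary 3.** *For $(\log\log n)^2\le\rho\le\log n$, the optimal randomized competitive ratio with per-request recourse $\rho$ is $\Theta(\log\log n/\log\rho)$.*

For constant per-request recourse, a gap remains between the lower bound $\Omega(\log\log n)$ and the upper bound $O(\log^\varepsilon n)$. With amortization, we can go below even the lower bound.

**Theorem 4.** *There is a randomized algorithm for online metric matching with competitive ratio $O(\log\log n/\log\log\log n)$ and constant amortized recourse.*

### 1.2 Related work

Recourse has been studied for many online problems, including Steiner tree (Gu et al., 2016), maximum matching (Bernstein et al., 2019), and two-stage perfect matching (Matuschke et al., 2019).

**Results on Metric Matching.** The closest work is that of Gupta et al. (2020). They rematch consecutive requests in blocks, as in the logarithmic method of Bentley and Saxe (1980). Our Lemma 8 is their scheme, applied to groups of requests rather than single requests. They also show that deterministic algorithms with constant per-request recourse have ratio $\Omega(\log n)$. Theorem 2 is a randomized counterpart of that bound.

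On the line, a constant ratio is possible with amortized recourse $O(\log n)$ (Gupta et al., 2020; Megow and Nölke, 2020). A recent preprint (arXiv:2612.15455) reduces this to $o(\log n)$. These results are specific to the line.

**Techniques.** Our predictor lazily recomputes an entropy-regularized matching. This idea comes from work on decremental maximum matching (Jambulapati et al., 2022; Chen et al., 2023). The shifted entropy follows Buchbinder et al. (2014), and rounding that respects the clusters of a tree is familiar from the $k$-server problem (Bansal et al., 2015).

Section 4 uses an ascending auction (Demange et al., 1986; Bertsekas, 1988), whose augmenting paths we shortcut as in Raghvendra (2016). It also uses a perturbation argument in the spirit of Karger et al. (1995) and Kalai and Vempala (2005).

### 1.3 Comparison to the setup of Antoniadis et al.

From Antoniadis et al. (2023), we take the notion of a predicted configuration and the technique of occupying it only virtually. They do not consider recourse, and our use of predictions differs from theirs in two respects.

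**Prediction Error.** Their error is the distance between the predicted and the offline configuration, summed over time. No online predictor can make this distance small. We use a one-sided error instead: the cost of fitting the next requests into the servers that the prediction leaves free.

**Cost of Switching.** They pay for every change of the prediction. We pay only for the distance to the current prediction, because recourse lets us discard the cost of earlier ones.

## 2 Preliminaries

Let $\mathrm{OPT}_t$ be the minimum cost of matching $r_1,\dots,r_t$ into $S$. It is non-decreasing in $t$.

**Definition (Competitive ratio).** An algorithm is *$c$-competitive* if, for every input fixed in advance and every $t$, its matching at time $t$ has expected cost at most $c\cdot\mathrm{OPT}_t$.

We view multisets of points as measures and write $\mathbf 1_a$ for the unit mass at $a$. For two measures $A,B$ of equal mass, $\mathit{dist}(A,B)$ is the minimum cost of transporting $A$ to $B$. It equals $\|A-B\|$ for a norm on signed measures of total mass zero. For multisets, it is the cost of a cheapest perfect matching.

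For a sequence $r_1,r_2,\dots$ we write $R_t=\{r_1,\dots,r_t\}$, and similarly for other letters. For any two sequences and $u\le t$, the triangle inequality gives

$$\mathit{dist}(R_t-R_u,\;Y_t-Y_u)\le \mathit{dist}(R_t,Y_t)+\mathit{dist}(R_u,Y_u).\tag{1}$$

We use three known results.

**Fact A** (Kalyanasundaram and Pruhs, 1993; Khuller et al., 1994). *Suppose a minimum-cost matching of some requests uses the server set $Z$, and one request is added. Then some minimum-cost matching of the enlarged set uses $Z$ and one more server.*

Such a matching is obtained along a shortest augmenting path. Hence Fact A holds for arbitrary costs in $[0,\infty]$, provided a matching of finite cost exists. In particular, we can compute online sets $S^*_0\subset S^*_1\subset\cdots$ with $|S_t^*|=t$ and $\mathit{dist}(R_t,S^*_t)=\mathrm{OPT}_t$.

**Fact B** (Fakcharoenphol et al., 2004). *On any metric with at most $n$ points, there is a random ultrametric $d_T\ge\mathit{dist}$ with $\mathbb E\,d_T(a,a')\le\beta\,\mathit{dist}(a,a')$ for all $a,a'$, where $1\le\beta=O(\log n)$.*

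**Fact C** (Bansal et al., 2014). *For at most $n$ servers, there is a randomized $\alpha$-competitive algorithm $\mathcal A$ without recourse, where $1\le\alpha=O(\log^2n)$.*

Fact C also covers inputs with fewer requests than servers. Indeed, appending requests at the servers unused by the optimum does not increase the optimal cost.

## 3 The Trade-off for Per-Request Recourse

This section proves Theorems 1 and 2. Until Section 3.5, we assume that we know a number $W>0$ with $\mathrm{OPT}_t\le W$ for all $t$.

### 3.1 Warm-up: A uniform metric

Let the servers occupy $n$ points of a uniform metric. The first request lies on an additional point, and each later request lies on a server not requested before. The optimum is always $1$: the first request takes an unrequested server, and all others are matched at distance $0$. A prediction therefore amounts to guessing an unrequested server.

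A deterministic guess can be refuted at every step. A uniformly random guess, however, survives with probability $1-\delta$ until a $\delta$ fraction of the remaining servers has been requested. This can happen only $O(\delta^{-1}\log n)$ times. Time thus splits into a few *epochs*, in each of which a single prediction is likely to remain good.

In a general metric, a regularized fractional matching takes the place of the uniform distribution.

### 3.2 Generating the predictions

**Lemma 5.** *There is a number $Q=O(\log^7n)$ with the following property. Time can be divided, online and deterministically, into at most $Q$ epochs. At the first time $\tau$ of each epoch, we can draw a set $P$ of $\tau$ servers such that*

*(i) $\mathbb E\,\mathit{dist}(R_\tau,P)\le2W$;*

*(ii) for every time $t$ of the epoch, the expected minimum cost of matching $r_{\tau+1},\dots,r_t$ into $S\setminus P$ is at most $W/\alpha$.*

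An *edge* is a pair $e=(i,s)$ of a request and a server whose length $\ell_e=\mathit{dist}(r_i,s)$ is at most $W$. Let $\mathcal M_t$ be the polytope of fractional matchings on these edges in which each of the first $t$ requests has mass $1$ and each server has load at most $1$. Coordinates of later requests are zero. Set

$$\kappa=n^{-2},\qquad\gamma=\frac1{\ln(1+n^2)},\qquad f(u)=u+\gamma\Big((u+\kappa)\ln\big(1+\tfrac u\kappa\big)-u\Big).$$

On $[0,1]$ we have $f(0)=0$, $1\le f'\le2$, and $f''(u)=\gamma/(u+\kappa)$. Hence $\Phi(x)=\sum_e\ell_ef(x_e)$ lies between the cost $\sum_e\ell_ex_e$ and twice that cost.

Let $x^t$ minimize $\Phi$ over $\mathcal M_t$, and let $\Phi_t=\Phi(x^t)$. An optimal integral matching belongs to $\mathcal M_t$, so $\Phi_t\le2W$.

**Claim 6.** *For $\tau\le t$, the difference $\Delta=\Phi_t-\Phi_\tau$ is non-negative, and*

$$\sum_e\ell_e|x^t_e-x^\tau_e|\le\sqrt{10W\Delta/\gamma}+\Delta.$$

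*Proof.* Write $x=x^\tau$, and let $\bar x\in\mathcal M_\tau$ be the restriction of $x^t$ to the first $\tau$ requests. Then

$$\Delta=\big(\Phi(\bar x)-\Phi(x)\big)+\Phi(x^t-\bar x),$$

and both terms are non-negative. The second term bounds the cost of the later requests in $x^t$, so their edges contribute at most $\Delta$ to the sum in the claim.

For the first term, optimality of $x$ gives $\langle\nabla\Phi(x),\bar x-x\rangle\ge0$. By Taylor's theorem,

$$\Delta\ge\Phi(\bar x)-\Phi(x)\ge\frac\gamma2\sum_e\ell_e\frac{(\bar x_e-x_e)^2}{\bar x_e+x_e+\kappa}.$$

There are at most $n^2$ edges, so $\sum_e\ell_e(\bar x_e+x_e+\kappa)\le2W+2W+W$. The Cauchy–Schwarz inequality now yields $\big(\sum_e\ell_e|\bar x_e-x_e|\big)^2\le10W\Delta/\gamma$. ∎

**Epochs.** Let $\delta=1/(3\alpha\beta)$ and $\theta=\gamma\delta^2/20$. The first epoch starts at time $1$. If the current epoch started at $\tau$, the next one starts at the first time $t$ with $\Phi_t>\Phi_\tau+\theta W$. The number of epochs is at most

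$$Q=1+2/\theta=O(\alpha^2\beta^2\log n)=O(\log^7n).$$

By Claim 6, every time $t$ of the epoch starting at $\tau$ satisfies

$$\sum_e\ell_e|x^t_e-x^\tau_e|\le\big(\delta/\sqrt2+\theta\big)W\le\delta W.\tag{2}$$

**Rounding.** At time $\tau$, draw an ultrametric $d_T$ on $S$ using Fact B, with co-located servers at distance $0$. For $\lambda\ge0$, let $\mathcal C_\lambda$ be the partition of $S$ into the classes of the relation $d_T\le\lambda$. We call these classes, together with all singletons, *clusters*. They form a laminar family. Let $w(C)$ be the total load of cluster $C$ in $x^\tau$.

Consider the polytope of those $x\in\mathcal M_\tau$ in which each cluster $C$ has load between $\lfloor w(C)\rfloor$ and $\lceil w(C)\rceil$. It describes flows from the requests to the servers and then up the tree of clusters, with integer bounds. Its vertices are therefore integral matchings.

The polytope contains $x^\tau$. We draw a random vertex with expectation $x^\tau$ and let $P$ be its server set.

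**Claim 7.** *The set $P$ satisfies (i) and (ii).*

*Proof.* The expected cost of the drawn matching is the cost of $x^\tau$, which gives (i).

For (ii), let $a_i$ be a server nearest to $r_i$, and let $g=\sum_{\tau<i\le t}\mathbf 1_{a_i}$. In $x^t$, request $r_i$ pays at least $\mathit{dist}(r_i,a_i)$. Hence (2) gives

$$\sum_{\tau<i\le t}\mathit{dist}(r_i,a_i)\le\delta W.\tag{3}$$

We match the points $a_i$ into $S\setminus P$ bottom-up, making as many matches inside each cluster as possible. Exactly $(g(C)+|P\cap C|-|C|)_+$ points of a cluster $C$ are then matched outside $C$. The cost under $d_T$ is therefore

$$\int_0^\infty\sum_{C\in\mathcal C_\lambda}\big(g(C)+|P\cap C|-|C|\big)_+\,d\lambda.\tag{4}$$

Condition on $d_T$. The variable $|P\cap C|$ has mean $w(C)$ and lies in $\{\lfloor w(C)\rfloor,\lceil w(C)\rceil\}$. Each summand in (4) is an affine function of $|P\cap C|$ between these two integers, so its expectation is $(g(C)+w(C)-|C|)_+$.

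Let $w'$ be the load vector of $x^t$. Since $w'(C)\le|C|$, this expectation is at most $(g(C)+w(C)-w'(C))_+$.

The measures $g+w$ and $w'$ on $S$ both have mass $t$. Fix an optimal transport plan between them under $\mathit{dist}$; it does not depend on $d_T$. For each $\lambda$, the plan moves mass at least $\sum_{C\in\mathcal C_\lambda}(g(C)+w(C)-w'(C))_+$ between different clusters of $\mathcal C_\lambda$. Thus the conditional expectation of (4) is at most the cost of the plan under $d_T$. By Fact B, the expectation of (4) is at most $\beta\|g+w-w'\|$.

Finally,

$$g+w-w'=\sum_{e=(i,s)}(x^\tau_e-x^t_e)(\mathbf 1_s-\mathbf 1_{r_i})+\sum_{\tau<i\le t}(\mathbf 1_{a_i}-\mathbf 1_{r_i}).$$

By (2) and (3), this has norm at most $2\delta W$. Adding the cost (3) of moving each $r_i$ to $a_i$, the total is at most $(2\beta+1)\delta W\le W/\alpha$. ∎

This completes the proof of Lemma 5.

### 3.3 Rematching in blocks

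The next lemma handles the requests that have arrived by the start of the current epoch. We state it for an arbitrary division into epochs, since Section 4 uses it again.

**Lemma 8.** *Suppose each request $r_t$ arrives with a point $y_t$, and $\mathit{dist}(R_t,Y_t)\le B$ for all $t$. Let time be divided online into fewer than $b^c$ epochs, for integers $b\ge2$ and $c\ge1$. At the first time $\tau$ of each epoch, we can choose a perfect matching between $R_\tau$ and $Y_\tau$ so that, as desired, either*

*(a) the cost is at most $2cB$, and each request receives a new partner at most $c(b-1)$ times; or*

*(b) the cost is at most $2c(b-1)B$, and each request receives a new partner at most $c$ times.*

*The counts include the first partner. Moreover, if $\mathit{dist}(r_t,y_t)=0$, then the partner of $r_t$ is always $y_t$.*

*Proof.* Let $\tau_1<\tau_2<\cdots$ be the starting times of the epochs, and let $\tau_0=0$. The *block* $(i,j]$ consists of the times $\tau_i<t\le\tau_j$. For each block, fix a cheapest perfect matching between its requests and its points. By (1), it costs at most $2B$. We may assume that it pairs $r_t$ with $y_t$ whenever they coincide, since deleting both does not change the difference of the two measures.

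In epoch $k$, let $k_h=b^h\lfloor k/b^h\rfloor$, so that $k_0=k$ and $k_c=0$.

For (a), use the non-empty blocks $(k_{h+1},k_h]$ for $0\le h<c$, and call $h$ the *level* of the block. There are at most $c$ of them. A block of level $h$ that contains a given request has its left end determined by that request, and it has one of at most $b-1$ right ends.

For (b), cut each block of level $h$ into at most $b-1$ blocks of the form $(i,i+b^h]$. A given request then belongs to at most one block of each level during the whole run.

In both cases, each block is in use during a contiguous range of epochs. A request receives a new partner only when it enters a block, which gives the stated counts. ∎

### 3.4 Following the predictions

We now serve the requests inside an epoch. We run $\mathcal A$ as if the occupied servers were the predicted ones, and translate its decisions to the servers that are really free.

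**Lemma 9.** *Suppose each request $r_t$ arrives with a server $z_t\notin Z_{t-1}$, and $\mathit{dist}(R_t,Z_t)\le W$ for all $t$. If $b\ge 2$ and $b^c>Q$, then there are algorithms with*

*(a) expected cost at most $(2c+4)W$ at every time, and per-request recourse $c(b-1)$;*

*(b) expected cost at most $(2c(b-1)+4)W$ at every time, and per-request recourse $c$.*

*Both reassign a request with $\mathit{dist}(r_t,z_t)=0$ at most once.*

*Proof.* The assumption implies $\mathrm{OPT}_t\le W$, so we can use the epochs of Lemma 5. At the first time $\tau$ of an epoch, we do the following.

1. Match $R_\tau$ onto $Z_\tau$ according to Lemma 8.
2. Draw the prediction $P$, and compute a cheapest perfect matching $\pi$ from $S\setminus P$ to $S\setminus Z_\tau$.
3. Start a fresh copy of $\mathcal A$ on the servers $S\setminus P$.

Each further request of the epoch is passed to $\mathcal A$. If $\mathcal A$ chooses server $s$, we match the request to $\pi(s)$. This server is free, because $\pi$ is a bijection onto $S\setminus Z_\tau$.

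By the triangle inequality, these further requests cost at most the cost of $\mathcal A$ plus the cost of $\pi$. The input of $\mathcal A$ is independent of its own coins, so its expected cost is at most $\alpha\cdot W/\alpha=W$ by Lemma 5(ii). The cost of $\pi$ is

$$\|Z_\tau-P\|\le\mathit{dist}(Z_\tau,R_\tau)+\mathit{dist}(R_\tau,P),$$

which is at most $3W$ in expectation by Lemma 5(i).

Reassignments happen only in step 1. Lemma 8 bounds their number and the cost of the remaining requests. ∎

### 3.5 Competitive analysis

It remains to remove the assumption that $W$ is known.

**Phases.** While $\mathrm{OPT}_t=0$, we permanently match $r_t$ to the server in $S^*_t\setminus S^*_{t-1}$. By (1), this costs nothing.

For $j\in\mathbb Z$, *phase* $j$ consists of the times with $2^{j-1}<\mathrm{OPT}_t\le2^j$. Suppose it consists of the times $u<t\le u'$. As soon as the phase is over, we match its requests optimally to $S^*_{u'}\setminus S^*_u$ and never touch them again. By (1), this costs at most $2^{j+1}$.

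Consequently, during phase $j$, the requests of earlier phases occupy exactly $S^*_u$ and cost at most $\sum_{i<j}2^{i+1}=2^{j+1}$. Note also that $2^{j+1}<4\,\mathrm{OPT}_t$ throughout the phase.

**Theorem (Restated Theorem 1).** *For every integer $c\ge1$, one can achieve (a) ratio $O(c)$ with per-request recourse $O(c(\log n)^{7/c})$, and (b) ratio $O(c(\log n)^{7/c})$ with per-request recourse $c+1$.*

*Proof.* Let $b=\lceil(Q+1)^{1/c}\rceil=O((\log n)^{7/c})$. In phase $j$, apply Lemma 9 to the requests of the phase and the servers $S\setminus S^*_u$. We take $W=2^{j+1}$ and let $z_t$ be the server in $S^*_t\setminus S^*_{t-1}$. The hypothesis of the lemma holds by (1).

In case (a), the total expected cost is at most $(2c+5)2^{j+1}\le(8c+20)\,\mathrm{OPT}_t$. Each request is reassigned at most $c(b-1)$ times within its phase and once at the end of it.

In case (b), the ratio is at most $8c(b-1)+20$ and the recourse is at most $c+1$. ∎

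### 3.6 Lower bound

We return to the instance of the warm-up.

**Theorem (Restated Theorem 2).** *A randomized $c$-competitive algorithm with per-request recourse $\rho$ satisfies $(\rho+2)^{4c}\ge\lfloor\log n\rfloor/4$.*

*Proof.* Take a uniform metric on $n+1$ points, with servers on $n$ of them. The first request lies on the remaining point. It is followed by $L=\lfloor\log n\rfloor$ rounds. If $m$ servers are unrequested at the start of a round, then the round requests a uniformly random subset of $\lceil m/2\rceil$ of them, one by one. We have $\mathrm{OPT}_t=1$ at all times.

Given the algorithm's matching, define the *chain* as follows. Start with the first request. If some request lies on the server of the current one, continue with that request. Otherwise stop, and call this server the *end*.

The requests of the chain are distinct, because the matching is injective and no server lies at the first request. Each of them pays $1$, since the server at its location, if there is one, is held by its predecessor.

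The *word* of the chain lists, in chain order, how often each of its requests has been reassigned so far. Order words lexicographically, with proper prefixes being smaller. In one time step, there are three possibilities.

- Some request of the chain is reassigned. The chain is then unchanged up to and including the first such request, whose letter increases.
- No request of the chain is reassigned, and the new request lies on the end. The word is then extended.
- Neither happens. The chain, its end and its word stay the same.

Hence the word never decreases. It strictly increases during every round that requests the server which was the end at the start of that round. Given the past, a round does so with probability at least $1/2$.

Call a round *good* if the word increases during it and the chain has at most $4c$ requests at its start. By Markov's inequality, the second condition fails with probability at most $1/4$. The expected number of good rounds is therefore at least $L/4$.

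On the other hand, the words at the starts of good rounds are pairwise distinct. There are at most $(\rho+2)^{4c}$ words of length at most $4c$ over $\{0,\dots,\rho\}$. ∎

*Proof of Corollary 3.* Theorem 2 gives the lower bound. For the upper bound, use Theorem 1(a) with $c=\lceil28\log\log n/\log\rho\rceil$. Then $(\log n)^{7/c}\le\rho^{1/4}$ and $c=O(\sqrt\rho)$, so the recourse is $O(\rho^{3/4})\le\rho$. ∎

**Remark.** Against a deterministic algorithm, the adversary can request the end at every step. The same argument then gives $(\rho+2)^c\ge n$, so randomization is essential for Theorem 1.

## 4 Constant Amortized Recourse

This section proves Theorem 4. Lemma 9 reassigns a request at most once if it lies on its server $z_t$. We therefore replace the requests by nearby points, almost all of which have this property.

Until Section 4.3, we assume that $\mathrm{OPT}_t\le W$ for all $t$ and that at most $N$ requests arrive, where $W$ and $N$ are known. Let $K\ge1$ be an integer parameter.

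### 4.1 Moving most requests onto servers

**Lemma 10.** *A deterministic online algorithm can choose a point $y_t$ for each request $r_t$, and declare it either* anchored *or* loose, *so that*

*(i) each anchored point is the location of a server, its* own *server, and these servers are distinct;*

*(ii) at most $2N/K$ points are loose;*

*(iii) $\mathit{dist}(R_t,Y_t)\le2W$ for all $t$;*

*(iv) $\sum_t\mathit{dist}(r_t,y_t)\le4K^2W$.*

*Proof.* Let $\mu=W/N$. We simulate an auction in which each server $s$ has a price $p_s$, initially $0$. When $r_t$ arrives, it becomes the bidder. A bidder $r$ finds a server $s$ minimizing $\mathit{dist}(r,s)+p_s$ and acts as follows.

- If the minimum exceeds $K\mu$, then $r$ *retires* from the auction for good. The step ends, and $y_t$ is the loose point at the location of $r$.
- Otherwise, $r$ *bids*: it becomes the holder of $s$, and $p_s$ rises by $\mu$. If $s$ had no holder, the step ends and $y_t$ is anchored at $s$. If it had one, that request becomes the bidder.

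A held server stays held, which gives (i). At most $N$ servers are ever held, and each receives at most $K+1$ bids. In particular, every step terminates.

If step $t$ has $k$ bids, then $r_t$ is joined to $y_t$ by a walk of at most $2k$ pairs of a request and a server it has bid on. Each pair has length at most $K\mu$. Summing over all steps gives $2K\mu\cdot N(K+1)\le4K^2W$, which proves (iv).

Now consider the end of step $t$. Prices never fall. Hence, for every server $s'$, a request $r$ holding $s$ satisfies

$$\mathit{dist}(r,s)+p_s-\mu\le\mathit{dist}(r,s')+p_{s'},$$

and a retired request $r$ satisfies $K\mu\le\mathit{dist}(r,s')+p_{s'}$.

Sum these inequalities, taking $s'$ to be the partner of $r$ in an optimal matching. Only held servers have positive prices. The prices on the left thus add up to $\sum_sp_s$, and those on the right to at most that. We obtain

$$\sum_{r\text{ holds }s}\mathit{dist}(r,s)+K\mu\cdot\#\{\text{retired requests}\}\le W+N\mu=2W.$$

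This gives (ii). It also gives (iii), because $Y_t$ consists of the held servers and the locations of the retired requests. ∎

### 4.2 Keeping the loose points out of the way

We now treat the points $y_t$ as requests and choose servers $z_t$ for them. An anchored point can have its own server as $z_t$ unless that server was already chosen for a loose point. A random perturbation makes this event rare.

**Lemma 11.** *One can choose, online and at random, distinct servers $z_t$ such that $\mathit{dist}(Y_t,Z_t)\le6W$ always holds for all $t$. The expected number of times $t$ with $\mathit{dist}(y_t,z_t)>0$ is at most $7N/\sqrt K$.*

*Proof.* Let $m=2N/K$, $q=1/\sqrt K$ and $\nu=3W/m$. Declare each server *cheap* independently with probability $q$, and *expensive* otherwise.

Define modified costs as follows. An anchored point has cost $0$ at its own server and $\infty$ elsewhere. A loose point pays the distance, plus $\nu$ if the server is expensive. Using Fact A, we maintain nested server sets $Z_t$ of minimum-cost matchings of $Y_t$ under these costs. This defines $z_t$.

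*Cost.* By Lemma 10(iii), $Y_t$ can be matched into $S$ with total distance at most $3W$. Suppose that in this matching some anchored point is not at its own server $s$. Move it to $s$, and give its former server to the previous user of $s$, if there is one. By the triangle inequality, the total distance does not increase.

Repeating this exchange puts every anchored point at its own server. The minimum modified cost is therefore at most $3W+m\nu=6W$, and so is $\mathit{dist}(Y_t,Z_t)$.

*Collisions.* Let $s_1,\dots,s_k$ be the own servers of the anchored points, in order of arrival. Call $s_i$ a *collision* if it already belongs to $Z_{t-1}$ at the time $t$ when its anchored point arrives. If $s_i$ is not a collision, then $z_t=s_i$.

Let $A_i=S\setminus\{s_1,\dots,s_i\}$, and let $V_i$ be the minimum modified cost of matching *all* loose points of the input into $A_i$. Then

$$0\le V_0\le\dots\le V_k\le6W.$$

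The loose points and the sets $A_i$ do not depend on the coins.

Let $\mathcal E_i$ be the event that, with $s_i$ made expensive, some matching attaining $V_{i-1}$ uses $s_i$. Neither $\mathcal E_i$ nor $V_i$ depends on the coin of $s_i$.

If $s_i$ is a collision, then it is used by an optimal matching of the loose points seen so far into $A_{i-1}$. By Fact A, it is also used by an optimal matching of all loose points into $A_{i-1}$. So either $s_i$ is cheap or $\mathcal E_i$ holds, and

$$\Pr[s_i\text{ is a collision}]\le q+\Pr[\mathcal E_i].$$

With $s_i$ expensive, $V_{i-1}\le V_i$. If $\mathcal E_i$ holds, making $s_i$ cheap lowers $V_{i-1}$ by at least $\nu$. Hence $\mathbb E[V_i-V_{i-1}]\ge q\nu\Pr[\mathcal E_i]$, and summing gives

$$\sum_i\Pr[\mathcal E_i]\le\frac{6W}{q\nu}=\frac{2m}q.$$

The expected number of loose points and collisions together is thus at most $m+qN+2m/q\le7N/\sqrt K$. ∎

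### 4.3 The main theorem

Let $c\ge2$ be the smallest integer with $c^c>Q$, so that $c=O(\log\log n/\log\log\log n)$.

**Lemma 12.** *Given $W$ and $N$, one can maintain a matching of expected cost $O(cW)$ at all times, with at most $16N$ reassignments in expectation.*

*Proof.* Apply Lemmas 10 and 11 with $K=c^4$. We maintain two matchings: one from the requests to the points $y_t$, and one from these points to the servers.

*Requests to points.* Define new epochs as follows. The first starts at time $1$. If the current one started at $\tau$, the next starts at the first time $t$ with $\sum_{\tau<i\le t}\mathit{dist}(r_i,y_i)>W$. By Lemma 10(iv), there are at most $1+4c^8<(2c)^8$ such epochs.

At the start of each, apply Lemma 8(b) with base $2c$, eight levels, and $B=2W$. Match every further request $r_t$ of the epoch to $y_t$. The cost is at most $64cW+W$, and there are at most $8N$ reassignments.

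*Points to servers.* Apply Lemma 9(a) with $b=c$ and bound $6W$ to the sequence $y_1,y_2,\dots$ and the servers $z_t$ from Lemma 11. The points $y_t$ are determined by the input. We use coins independent of those in Lemma 11, so Lemma 9 applies for every outcome of the latter.

The expected cost is at most $6(2c+4)W$. A point with $\mathit{dist}(y_t,z_t)=0$ is reassigned at most once, and any other point at most $c^2$ times. The expected number of reassignments is therefore at most $N+c^2\cdot7N/c^2=8N$.

*Composition.* Each request is matched to the server of its point. By the triangle inequality, the cost is at most the sum of the two costs. A request changes its server only if it changes its point or its point changes its server. Hence the number of reassignments is at most the sum of the two counts. ∎

**Theorem (Restated Theorem 4).** *There is a randomized $O(\log\log n/\log\log\log n)$-competitive algorithm with amortized recourse at most $35$.*

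*Proof.* We use the phases of Section 3.5. Suppose phase $j$ begins at time $u+1$. At each time $t=u+2^a$ of the phase, for $a=0,1,\dots$, we match all requests of the phase optimally to $S^*_t\setminus S^*_u$. By (1), this costs at most $2^{j+1}$.

Until the next such time or the end of the phase, we serve new requests using Lemma 12 on the servers $S\setminus S^*_t$, with $N=2^a$ and $W=2^{j+1}$. This is a valid bound on their optimal cost, again by (1). The total expected cost at any time of the phase is $O(c\,2^j)$, which is $O(c)$ times the current optimum.

If the phase has contained $k$ requests so far, its expected number of reassignments is at most

$$\sum_{a:\,2^a\le k}(2^a+16\cdot2^a)\le34k.$$

At most $k$ more occur when the phase ends. Summing over the phases proves the theorem. ∎

## 5 Conclusion

We showed that an online matching algorithm can produce useful action predictions for itself, and that it needs only polylogarithmically many of them per phase. For per-request recourse between $(\log\log n)^2$ and $\log n$, this determines the optimal randomized competitive ratio up to a constant factor. It also separates amortized from per-request recourse.

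Our bounds are not tight for very small recourse. With a constant number of reassignments per request, we do not know whether the ratio $O(\log\log n)$ can be reached. With constant amortized recourse, we know no superconstant lower bound, so a constant ratio on all metrics remains possible.

Another direction is to find other online problems in which few self-generated predictions suffice. The main ingredients here were a monotone optimum, an integral relaxation, and a way to occupy a configuration virtually.
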